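# The Feller property and the generator of the exploration process: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abraham and Delmas proved that the exploration process of a Lévy tree is Feller, and computed its generator on exponential functionals. We prove both theorems directly from the construction of the process. The Feller property follows from convergence of quantile functions. The generator follows from a semimartingale decomposition, obtained by integration by parts. We use no excursion measure, duality or Poisson representation, and no result on the atoms of the running infimum.

## 1. Setting and results

### The process

Let $X$ be a Lévy process with no negative jumps, started at $0$, with $\mathbb E e^{-\theta X_t}=e^{t\psi(\theta)}$ and
$$\psi(\theta)=\alpha\theta+\beta\theta^2+\int_{(0,\infty)}(e^{-\theta\ell}-1+\theta\ell)\,\pi(d\ell).$$
Here $\alpha,\beta\ge0$ and $\int(\ell\wedge\ell^2)\,\pi(d\ell)<\infty$, and either $\beta>0$ or $\int_{(0,1)}\ell\,\pi(d\ell)=\infty$. The setting of [AD] is $\beta=0$. Put
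$$I_t^s=\inf_{[s,t]}X,\qquad I_t=I_t^0,\qquad J_t=-I_t.$$

Throughout, $\varepsilon$ tends to $0$ along the deterministic sequence chosen in [DL, §1.2]. The height process $\tilde H$ and the exploration process $\rho^0$ of Le Gall and Le Jan [LL] are defined by
$$H_t^\varepsilon=\frac1\varepsilon\int_0^t\mathbf 1_{\{X_u-\varepsilon<I_t^u\}}\,du,\qquad \tilde H_t=\liminf_{\varepsilon\to0}H_t^\varepsilon,\qquad \langle\rho_t^0,f\rangle=\int_{[0,t]}f(\tilde H_s)\,d_sI_t^s.$$
In particular, $\rho_t^0$ has total mass $X_t+J_t$.

Let $\mathcal M$ be the space of finite measures on $E=[0,\infty]$, with the weak topology. Write $|\mu|$ for the mass of $\mu$, and $H(\mu)$ for the supremum of its support, with $H(0)=0$. The space $\mathcal M$ is metrizable and the sets $\{|\mu|\le c\}$ are compact. So $C_0(\mathcal M)$ consists of the continuous functions that tend to $0$ as $|\mu|\to\infty$.

Erasure and concatenation are defined by
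$$k_a\mu([0,r])=\mu([0,r])\wedge(|\mu|-a)^+,\qquad \langle[\mu,\nu],f\rangle=\langle\mu,f\rangle+\langle\nu,f(H(\mu)+\cdot)\rangle.$$
The process started at $\mu\in\mathcal M$ is $\rho_t^\mu=[k_{J_t}\mu,\rho_t^0]$. Set
$$P_tF(\mu)=\mathbb EF(\rho_t^\mu),\qquad U_\lambda=\int_0^\infty e^{-\lambda t}P_t\,dt.$$

Like [AD], we take the construction in [DL, §1.2] as given. We use only the following three facts from it (see Lemmas 1.2.1 and 1.2.2 and Proposition 1.2.3 there).

- **(A)** For each $t$, almost surely, $H_s^\varepsilon\to\tilde H_s<\infty$ for $s=t$ and for every $s<t$ such that $X_{s-}\le I_t^s$.
- **(B)** For each $t$, almost surely, $H(\rho_t^0)=\tilde H_t$, and the support of $\rho_t^0$ is $[0,\tilde H_t]$ if $\rho_t^0\ne0$.
- **(C)** The process is Markov, with semigroup $(P_t)$.

Fact (C) comes from the identity $\rho^0_{t+s}=[k_{J'_s}\rho^0_t,\rho'_s]$, where $J'$ and $\rho'$ are the analogues of $J$ and $\rho^0$ for $X_{t+\cdot}-X_t$. This identity extends to every initial measure in $\mathcal M$, because concatenation is associative and $k_a[\mu,\nu]=[k_{(a-|\nu|)^+}\mu,k_a\nu]$.

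### The theorems

**Theorem 1** ([AD, Theorem 2.1]). *The semigroup $(P_t)$ is Feller on $\mathcal M$.*

Now let $f\ge0$ be a bounded $C^1$ function on $[0,\infty)$, with bounded derivative and with a limit $f(\infty)$. Set $f'(\infty)=0$ and
$$F(\mu)=e^{-\langle\mu,f\rangle},\qquad K(\mu)=F(\mu)\big[\psi(f(H(\mu)))-f'(H(\mu))\big].$$

**Theorem 2** ([AD, Theorem 2.2]). *For $\mu\in\mathcal M$, $\lambda>0$ and $\gamma=\psi^{-1}(\lambda)$,*
$$U_\lambda(\lambda F-K)(\mu)=F(\mu)-\frac{f(0)}{\gamma}\,e^{-\gamma|\mu|}.$$

We obtain Theorem 2 by applying Itô's formula to the next identity. Fix $\mu$ and put
$$b_t=H(k_{J_t}\mu),\qquad H_t=b_t+\tilde H_t,\qquad L_t=(J_t-|\mu|)^+.$$
The process $H$ is predictable, since $t\mapsto I_t^u$ is continuous on $[u,\infty)$. By (B), $H_t=H(\rho_t^\mu)$ almost surely for each $t$.

**Theorem 3.** *For each $t\ge0$, almost surely,*
$$\langle\rho_t^\mu,f\rangle=\langle\mu,f\rangle+\int_0^tf(H_s)\,dX_s+\int_0^tf'(H_s)\,ds+f(0)L_t.\tag{1}$$

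### Previous work and what is new

Theorems 1 and 2 are due to Abraham and Delmas, and theirs are the simplest earlier proofs I know. Recent work such as [RR] still refers to [AD] for the Feller property. The martingale problem is used for general $\beta$ in [ADV].

**The Feller property.** The proof in [AD] constructs a metric from quantile functions, shows that it induces the weak topology, and studies erasure and concatenation in this metric. It then shows that $I_t$ has no atoms, using Kesten's theorem that a driftless subordinator jumps over any given level.

We keep the idea of using quantile functions and drop the other steps. The new observation is that when $J_t$ is at a point where the quantiles may fail to converge, $\rho_t^0=0$, so there is nothing to concatenate.

**The generator.** The proof in [AD] decomposes $\rho$ into excursions. It then uses the time-reversal duality of $\rho$ with a second measure-valued process, and the Poisson representation of the pair under the excursion measure [DL, Chapter 3]. It ends by evaluating the resulting integrals. We replace all of this by (1), which we derive from the definition of $H^\varepsilon$.

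**Identity (1).** For $\beta>0$ and $\mu=0$, it is an integrated form of the Tanaka formula of Li, Pardoux and Wakolbinger [LPW]. Li, Li and Zhang [LLZ] prove a related formula at the first passage times of $X$. They allow $\beta=0$, assuming $\int^\infty d\theta/\psi(\theta)<\infty$ and using the Ray–Knight theorem. We use neither result. To my knowledge, the proof of (1) below is new, as is its statement in the present generality.

## 2. Two classical facts

**Lemma 4 (first passage).** *Fix $a\ge0$ and let $\tau_a=\inf\{t:X_t<-a\}$. Then*
$$\mathbb Ee^{-\lambda\tau_a}=e^{-a\psi^{-1}(\lambda)}\qquad(\lambda>0).$$
*Almost surely, $\tau_a$ is finite, $X_{\tau_a}=-a$, and $\tau_a$ is the only time $t$ at which $J_t=a$.*

*Proof.* There are no negative jumps, so $X_{\tau_a}=-a$ when $\tau_a<\infty$. The martingale $e^{-\psi^{-1}(\lambda)X_t-\lambda t}$ is bounded up to $\tau_a$, and optional stopping gives the formula. Letting $\lambda\downarrow0$ gives finiteness.

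The left limit $\tau_{a-}\le\tau_a$, with $\tau_{0-}=0$, has the same Laplace transform. So $\tau_{a-}=\tau_a$ almost surely. Finally, $J_t=a$ forces $\tau_{a-}\le t\le\tau_a$. ∎

For $r\ge0$, let $h_\mu(r)=H(k_r\mu)$. Since $k_r\mu((v,\infty])=(\mu((v,\infty])-r)^+$, we have
$$h_\mu(r)>v\iff\mu((v,\infty])>r.$$
Thus $h_\mu$ is the nonincreasing quantile function of $\mu$, and $k_a\mu$ is the image under $h_\mu$ of Lebesgue measure on $[a,|\mu|)$. For bounded Borel $\varphi$ on $E$, it follows that
$$\langle\rho_t^\mu,\varphi\rangle=\int_{J_t}^\infty\varphi(h_\mu(r))\mathbf 1_{\{r<|\mu|\}}\,dr+\big\langle\rho_t^0,\varphi(h_\mu(J_t)+\cdot)\big\rangle.\tag{2}$$

**Lemma 5 (quantiles).** *If $\mu_n\to\mu$ in $\mathcal M$, then $h_{\mu_n}(r)\to h_\mu(r)$ in $E$ at every continuity point $r>0$ of $h_\mu$.*

*Proof.* We use the portmanteau theorem twice. If $v<h_\mu(r)$, then $\mu((v,\infty])>r$. The same holds for $\mu_n$ eventually, so $h_{\mu_n}(r)>v$.

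If $v>h_\mu(r)$, choose $r'<r$ with $h_\mu(r')<v$. Then $\mu([v,\infty])\le r'<r$. Hence eventually $\mu_n([v,\infty])<r$, so $h_{\mu_n}(r)\le v$. ∎

## 3. Proof of Theorem 1

Let $\mu_n\to\mu$ and $\varphi\in C(E)$. Let $D$ be the countable set consisting of $0$ and the discontinuities of $h_\mu$. Consider (2) with $\mu_n$ in place of $\mu$.

By Lemma 5 and bounded convergence, the first term converges to the corresponding term for $\mu$. So does the second term if $J_t\notin D$. On the event $\{J_t\in D\}$, Lemma 4 gives $X_t=-J_t$ almost surely. There $\rho_t^0=0$, and the second term vanishes for every initial measure.

Hence $\rho_t^{\mu_n}\to\rho_t^\mu$ almost surely. Formula (2) also gives
$$|\rho_t^\mu|\ge|\mu|-J_t,\qquad \big|\langle\rho_t^\mu,\varphi\rangle-\langle\mu,\varphi\rangle\big|\le\|\varphi\|_\infty(X_t+2J_t)\xrightarrow[t\downarrow0]{}0.$$

Let $\Phi\in C_0(\mathcal M)$. By bounded convergence, these three facts show in turn that $P_t\Phi$ is continuous, that it vanishes at infinity, and that $P_t\Phi(\mu)\to\Phi(\mu)$ as $t\downarrow0$. These properties characterize Feller semigroups [RY, Proposition III.2.4]. ∎

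## 4. Proof of Theorem 3

The following picture guides the proof. Deposit mass at rate $1/\varepsilon$ at the moving level $X_u-\varepsilon$, and remove it when $X$ comes down to that level. The mass remaining at time $t$ is $H_t^\varepsilon$. Over the lifetime of each deposit, $X$ decreases by exactly $\varepsilon$. This produces the $ds$ term in (1).

### The remaining mass

Let $\nu_t^\varepsilon$ be the image under $u\mapsto X_u-\varepsilon$ of the measure
$$\varepsilon^{-1}\mathbf 1_{\{X_u-\varepsilon<I_t^u\}}\,du\quad\text{on }[0,t].$$
It has mass $H_t^\varepsilon$ and is carried by $[I_t-\varepsilon,X_t)$. Define
$$g_t(x)=\min\{s\le t:I_t^s\ge x\}\ \text{ for }x<X_t,\qquad g_t(x)=t\ \text{ for }x\ge X_t,$$
and let $q_t(x)=\tilde H_{g_t(x)}$. A change of variables in the definition of $\rho_t^0$ gives
$$\langle\rho_t^0,\varphi\rangle=\int_{I_t}^{X_t}\varphi(q_t(x))\,dx.\tag{3}$$
Since $I_t^s=I_u^s\wedge I_t^u$ for $s\le u\le t$, we also have
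$$q_u(x)=q_t(x)\qquad\text{whenever }u\le t\text{ and }x<I_t^u.\tag{4}$$

**Lemma 6.** *Fix $t$. Almost surely, $q_t$ is continuous and nondecreasing, equals $0$ on $(-\infty,I_t]$, and equals $\tilde H_t$ on $[X_t,\infty)$. Moreover, $\nu_t^\varepsilon\to dq_t$ weakly.*

*Proof.* Let $x<X_t$ and $s=g_t(x)$. For $u<s$ we have $I_t^u<x\le I_t^s$, hence $I_t^u=I_s^u$. So the times $u<s$ contribute exactly the mass $H_s^\varepsilon$ to $\nu_t^\varepsilon$, all of it below $x$. The times $u\ge s$ contribute only to $[x-\varepsilon,\infty)$. Therefore
$$\nu_t^\varepsilon((-\infty,x-\varepsilon))\le H^\varepsilon_{g_t(x)}\le\nu_t^\varepsilon((-\infty,x)).\tag{5}$$
This also holds for $x\ge X_t$. The middle term is nondecreasing in $x$, being the mass contributed before time $g_t(x)$.

If $0<s<t$, then $X_{s-}\le x\le I_t^s$. So (A) shows that the middle term of (5) tends to $q_t(x)$ for every $x$, the case $s=0$ being trivial. Thus $q_t$ is nondecreasing. By definition it is $0$ below $I_t$ and $\tilde H_t$ on $[X_t,\infty)$.

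By (3), a jump of $q_t$ would leave an open subinterval of $[0,\tilde H_t]$ with no $\rho_t^0$-mass. This contradicts (B), so $q_t$ is continuous. Now (5) gives convergence of the distribution functions. ∎

### Step 1: integration by parts

Put
$$w_u^\varepsilon=f'\big(b_u+q_u(X_u-\varepsilon)\big),\qquad T_u=\inf\{s\ge u:X_s<X_u-\varepsilon\}.$$
The process $w^\varepsilon$ is progressively measurable and bounded by $\|f'\|_\infty$. Apply Lemma 4 to $X_{u+\cdot}-X_u$ and use Fubini's theorem. Almost surely, for almost every $u$ and all $t\ge u$,
$$X_{T_u}=X_u-\varepsilon,\qquad t<T_u\iff X_u-\varepsilon<I_t^u.$$

The adapted process
$$G_t^\varepsilon=\frac1\varepsilon\int_0^tw_u^\varepsilon\,\mathbf 1_{\{t<T_u\}}\,du$$
has finite variation, with Stieltjes measure $\varepsilon^{-1}\int w_u^\varepsilon(\delta_u-\delta_{T_u})\,du$. Integration by parts gives
$$\int_0^tG_{s-}^\varepsilon\,dX_s=G_t^\varepsilon X_t-\int_0^tX_s\,dG_s^\varepsilon=\frac1\varepsilon\int_0^tw_u^\varepsilon\,(X_{t\wedge T_u}-X_u)\,du.$$
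Adding $\int_0^tw_u^\varepsilon\,du$ cancels the contribution of every $u$ with $T_u\le t$:
$$\int_0^tG_{s-}^\varepsilon\,dX_s+\int_0^tw_u^\varepsilon\,du=\frac1\varepsilon\int_0^tw_u^\varepsilon\,\big(X_t-(X_u-\varepsilon)\big)\mathbf 1_{\{t<T_u\}}\,du=:R_t^\varepsilon.\tag{6}$$

### Step 2: the limit $\varepsilon\to0$

Fix $t$. Suppose that $u\le t<T_u$ and that $x=X_u-\varepsilon$ exceeds $I_t$. Then $I_t^u>x>I_t$, so $I_u=I_t$ and $b_u=b_t$. By (4),
$$w_u^\varepsilon=f'(b_t+q_t(x)).$$
The right side is a bounded continuous function of $x$, and $\nu_t^\varepsilon((-\infty,I_t])\to0$. So Lemma 6 gives, almost surely,
$$G_t^\varepsilon\to\int f'(b_t+q_t(x))\,dq_t(x)=f(H_t)-f(b_t),$$
$$R_t^\varepsilon\to\int(X_t-x)f'(b_t+q_t(x))\,dq_t(x)=\int_{I_t}^{X_t}\big[f(b_t+q_t(x))-f(b_t)\big]\,dx.$$
Continuity of $q_t$ also gives $w_t^\varepsilon\to f'(H_t)$. If $b_t=\infty$, all three limits are $0$ and the formulas remain valid.

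To pass to the limit in the stochastic integral, we bound a moment of $H_s^\varepsilon$ for $s\le t$. Expand $(H_s^\varepsilon)^3$ as an integral over $u_1<u_2<u_3<u_4=s$. Its integrand is at most the product of the three independent indicators $\mathbf 1\{X_{u_i}-\varepsilon<I^{u_i}_{u_{i+1}}\}$. By Lemma 4,
$$\mathbb E(H_s^\varepsilon)^3\le6\Big(\frac1\varepsilon\int_0^t\mathbb P(\tau_\varepsilon>v)\,dv\Big)^3\le6\Big(e^t\,\frac{1-\mathbb Ee^{-\tau_\varepsilon}}{\varepsilon}\Big)^3\le6\big(e^t\psi^{-1}(1)\big)^3.$$
Since $|G^\varepsilon|\le\|f'\|_\infty H^\varepsilon$, uniform integrability gives $G^\varepsilon\to f(H)-f(b)$ in $L^2([0,t]\times\Omega)$. Also $G^\varepsilon_{s-}=G^\varepsilon_s$ for almost every $s$.

The process $X$ is the sum of a drift, a square-integrable Lévy martingale and an integrable compound Poisson process. So the map $\xi\mapsto\int_0^t\xi\,dX$, on predictable processes, is continuous from $L^2([0,t]\times\Omega)$ to $L^1(\Omega)$. Letting $\varepsilon\to0$ in (6) and using (3), we obtain
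$$\int_0^t\big[f(H_s)-f(b_s)\big]\,dX_s+\int_0^tf'(H_s)\,ds=\langle\rho_t^0,f(b_t+\cdot)\rangle-f(b_t)(X_t+J_t).\tag{7}$$

### Step 3: the initial measure

For bounded Borel $\phi$ on $[0,\infty)$, we have the following formula, of the type introduced by Azéma and Yor [AY]:
$$\int_0^t\phi(J_s)\,dX_s=\phi(J_t)(X_t+J_t)-\int_0^{J_t}\phi(r)\,dr.$$
Indeed, for $\phi=\mathbf 1_{[0,a]}$ both sides equal $X_{t\wedge\tau_a}$, and the monotone class theorem gives the general case.

Take $\phi=f\circ h_\mu$, which equals $f(0)$ on $[|\mu|,\infty)$. The quantile description of $k_a\mu$ gives
$$\int_0^tf(b_s)\,dX_s=f(b_t)(X_t+J_t)+\langle k_{J_t}\mu,f\rangle-\langle\mu,f\rangle-f(0)L_t.$$
Adding this to (7) proves (1). ∎

## 5. Proof of Theorem 2

Let $Y_t$ be the right side of (1), which is càdlàg. The mass $|\rho_t^\mu|=|\mu|+X_t+L_t$ is also càdlàg. So, almost surely,
$$0\le Y_t\le\|f\|_\infty|\rho_t^\mu|\qquad\text{for all }t.$$

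The measure $dL$ is the image of Lebesgue measure on $[|\mu|,\infty)$ under $a\mapsto\tau_a$. For such $a$ we have $\rho^\mu_{\tau_a}=0$. Hence $Y_s=0$ for $dL$-almost every $s$. By Lemma 4,
$$\mathbb E\int_0^\infty e^{-\lambda s}\,dL_s=\int_{|\mu|}^\infty e^{-\gamma a}\,da=\frac{e^{-\gamma|\mu|}}{\gamma}.\tag{8}$$

Apply Itô's formula to $e^{-\lambda t-Y_t}$. The term $f(H_s)\,dX_s$ in $dY_s$ contributes a local martingale and the drift $e^{-\lambda s-Y_s}\psi(f(H_s))\,ds$. The other terms of $Y$ are continuous and of finite variation. Therefore
$$M_t=e^{-\lambda t-Y_t}+\int_0^te^{-\lambda s}(\lambda F-K)(\rho_s^\mu)\,ds+f(0)\int_0^te^{-\lambda s}\,dL_s\tag{9}$$
is a local martingale, with $M_0=F(\mu)$.

The functions $F$ and $K$ are bounded, so (8) shows that $\sup_t|M_t|$ is integrable. Thus $\mathbb EM_\infty=M_0$, that is,
$$U_\lambda(\lambda F-K)(\mu)+\frac{f(0)}{\gamma}\,e^{-\gamma|\mu|}=F(\mu).\qquad∎$$

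**The corollaries in [AD].** These follow at once. If $f(0)=0$, Theorem 2 reads $U_\lambda(\lambda F-K)=F$. In that case (9) is bounded on bounded time intervals, so it is a martingale for every $\lambda\ge0$.

For general $f$, take $\lambda=0$ and stop (9) at the hitting time $\sigma=\tau_{|\mu|}$ of the zero measure. Since $L_\sigma=0$, the process
$$F(\rho^\mu_{t\wedge\sigma})-\int_0^{t\wedge\sigma}K(\rho^\mu_s)\,ds$$
is a martingale.
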